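# A short proof of non-equilibrium fluctuations for the weakly anharmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the non-equilibrium fluctuations of a noisy, weakly anharmonic chain converge to a linear $p$-system under hyperbolic scaling, provided the anharmonicity $\sigma_n$ decays fast enough. We give a short, elementary proof. One integration by parts bounds the nonlinear part of the current, at each fixed time, by the relative entropy and the Fisher information. This bound controls both the entropy production and the error in the fluctuation equation. No equivalence of ensembles, Poisson equation, Feynman–Kac formula or tightness argument is needed. The proof covers every sequence $\sigma_n\to0$ and gives a rate of convergence.

## 1. Setting and result

### The model

Fix $\beta,T>0$ and a smooth function $U$ with $U(0)=U'(0)=0$ and $|U''|\le1$. For $0<\sigma\le\frac12$ put $V(r)=r^2/2+\sigma U(r)$.

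Vectors are indexed by $\mathbb Z/n\mathbb Z$, and $|\cdot|$ is the Euclidean norm. Write $\nabla^+a_i=a_{i+1}-a_i$, $\nabla^-a_i=a_i-a_{i-1}$ and $\Delta=\nabla^+-\nabla^-$. The chain with noise strength $\gamma\ge1$ is

$$
dp=n\nabla^+V'(r)\,dt,\qquad
dr=\Big(n\nabla^-p+\frac{n\beta\gamma}{2}\Delta V'(r)\Big)dt-\sqrt{n\gamma}\,\nabla^-dB, \tag{1}
$$

where $B$ is a standard Brownian motion in $\mathbb R^n$. With $\partial_i=\partial/\partial r_i$ and $D_i=\partial_{i+1}-\partial_i$, the generator is $n(\mathcal A+\gamma\mathcal N)$, where

$$
\mathcal A=\sum_i\Big(\nabla^-p_i\,\partial_i+\nabla^+V'(r)_i\,\partial_{p_i}\Big),\qquad
\mathcal N=\frac12\sum_i\Big(D_i^2-\beta\,\nabla^+V'(r)_i\,D_i\Big).
$$

This is the generator studied in [Xu].

Let $\mathcal H_k$ be the Sobolev space of order $k$ on $\mathbb T=\mathbb R/\mathbb Z$, scalar or $\mathbb R^2$-valued, with norm $\|\cdot\|_k$. For $k=1,2$ we take $\|g\|_k^2=\sum_{j=0}^k\int|\partial_x^jg|^2$, and $\|\cdot\|_{-k}$ is the dual norm. In lattice expressions, a function $g$ on $\mathbb T$ stands for the vector $g_i=g(i/n)$.

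For $\theta\in\mathbb R$, define $G(\theta)$ so that
$$\pi_\theta(r)=e^{-\beta(V(r)-\theta r+G(\theta))}$$
is a probability density. Its mean is $G'(\theta)$ and its variance is $G''(\theta)/\beta$. The tension is the inverse function $\boldsymbol\tau=(G')^{-1}$.

Fix an initial profile $\mathfrak v\in\mathcal H_2$; this includes the $C^2$ profiles of [Xu]. Let $(\mathfrak p,\mathfrak r)$ solve

$$
\partial_t\mathfrak p=\partial_x\boldsymbol\tau(\mathfrak r),\qquad
\partial_t\mathfrak r=\partial_x\mathfrak p,\qquad
(\mathfrak p,\mathfrak r)(0)=\mathfrak v. \tag{2}
$$

For small $\sigma$ the solution exists on $[0,T]$, by Lemma 5 below. Put $\tau=\boldsymbol\tau(\mathfrak r)$ and $c=\boldsymbol\tau'(\mathfrak r)$.

The local Gibbs measure $\mu_t$ is the product measure under which $p_i\sim N(\mathfrak p_i(t),1/\beta)$ and $r_i\sim\pi_{\tau_i(t)}$. Let $H_n(t)$ be the relative entropy of the law of the chain at time $t$ with respect to $\mu_t$. With $\bar p_i=p_i-\mathfrak p_i$ and $\bar r_i=r_i-\mathfrak r_i$, the fluctuation field is

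$$
Y^n_t(g)=n^{-1/2}\big(g_1\cdot\bar p(t)+g_2\cdot\bar r(t)\big),\qquad g=(g_1,g_2).
$$

Finally, let $S_ty$ be the unique solution of

$$
\partial_tY=\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_xY,\qquad Y(0)=y.
$$

The operator $S_t$ translates the sum and the difference of the two components in opposite directions. So $(S_t)$ is a strongly continuous group of isometries of each $\mathcal H_k$, and $(S_ty)(g)=y(S_{-t}g)$.

### The best previous result

Let $\sigma=\sigma_n\to0$, $\gamma=\gamma_n\ge1$ and $K_n=\max\{\sigma_n^{6/5}\gamma_n^{-1/5}n^{4/5},\gamma_n\}$. Suppose that $Y_0^n$ converges in law to $Y_0$, that $\sup_nH_n(0)<\infty$, and that $\gamma_n=o(\sqrt n)$. Suppose also that, for some $\epsilon>0$,

$$
\sigma_n^6\gamma_n^{-1}n^{3/2}\to0,\qquad
\limsup_n\sigma_n^2K_n^{3-2\epsilon}n^{\epsilon-1}<\infty. \tag{3}
$$

Xu [Xu, Theorem 2.4] proved that $Y^n$ then converges in law to $(S_tY_0)_{t\le T}$ in $C([0,T];\mathcal H_{-k})$ for $k>9/2$. For power laws $\sigma_n=n^{-a}$, these conditions require $a>1/5$.

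Xu's proof follows the scheme of Jara and Menezes [JM]. Besides Yau's relative entropy method [Y], it uses:

1. an inhomogeneous equivalence of ensembles, obtained from an Edgeworth expansion and large deviations;
2. a gradient estimate for a Poisson equation on blocks;
3. a Boltzmann–Gibbs principle, proved by a Feynman–Kac inequality;
4. a tightness argument based on interpolation of tail bounds.

We know of no other proof. Later work on perturbations of the chain [XZ] again uses items 1 and 2. The recent approach to gradient systems in [LS] uses equivalence of ensembles and a logarithmic Sobolev inequality.

### The new result

**Theorem 1.** There are $\sigma_0>0$ and $C<\infty$, depending only on $\beta,T,U,\mathfrak v$, such that the following holds. If $\sigma\le\sigma_0$, $n\ge5$, $1\le\gamma\le n$ and $H_n(0)<\infty$, then

$$
\sup_{t\le T}H_n(t)\le C\big(H_n(0)+\sigma\sqrt n+\gamma\big), \tag{4}
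$$

$$
\mathbb E\sup_{t\le T}\|Y_t^n-S_tY_0^n\|_{-2}
\le C\Big(\sigma\sqrt{1+H_n(0)}+\frac{\gamma+H_n(0)}{\sqrt n}\Big). \tag{5}
$$

In particular, let $\sigma_n\to0$, $1\le\gamma_n=o(\sqrt n)$, $\sup_nH_n(0)<\infty$ and $k\ge2$. If $Y_0^n$ converges in law to $Y_0$ in $\mathcal H_{-k}$, then $Y^n$ converges in law to $(S_tY_0)_{t\le T}$ in $C([0,T];\mathcal H_{-k})$.

This contains Xu's theorem and removes both conditions in (3). Since $K_n\ge\max\{\sigma_nn^{2/3},\gamma_n\}$, estimate (4) also sharpens the bound $C(H_n(0)+K_n)$ of [Xu, Theorem 2.2].

Two observations make the proof short. First, the nonlinear part of the current is the divergence of an explicit, bounded, centred function of one variable. This gives the exact identity (9), which replaces items 1 and 2. Second, that identity bounds the expected *norm* of the nonlinear current at a fixed time. Suprema in time then follow from the triangle inequality, which replaces items 3 and 4.

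We borrow the entropy computation from [Y], the use of the adjoint linearized equation from [Xu], and the double block average with telescoping from [JM]. For polynomial currents in equilibrium, an earlier argument avoiding spectral gaps is in [GJS].

Throughout, $C$ denotes a constant depending only on $\beta,T,U,\mathfrak v$.

## 2. A static estimate

There is no dynamics in this section. Let $\mu$ be the local Gibbs measure of arbitrary vectors $\mathfrak p,\mathfrak r$. Let $f$ be a probability density with respect to $\mu$, and let $E_f$ denote expectation under $f\mu$. Put

$$
H=\int f\log f\,d\mu,\qquad I=\int\frac{|Df|^2}{f}\,d\mu.
$$

Here $Df=(D_if)_i$ is taken in the weak sense, and $I=\infty$ if these derivatives do not exist. Define

$$
\xi_i=V'(r_i)-\tau_i,\qquad \Phi_i=\xi_i-c_i\bar r_i,\qquad W=\sum_i\Phi_i\,\delta_i,
$$

where $\delta_i$ is the Dirac mass at $i/n$. Thus $W$ is the momentum current minus its linearization. By Sobolev embedding, $\|\delta_i\|_{-1}\le C$.

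Call $\zeta$ *$\kappa$-sub-Gaussian* if $\int e^{z\zeta}d\mu\le e^{\kappa^2z^2/2}$ for all real $z$.

**Lemma 2.** We have $|c_i-1|\le\sigma$ and $|\Phi_i'|\le2\sigma$. There is a smooth function $b_i$ of $r_i$ such that

$$
(b_i\pi_{\tau_i})'=-\beta\Phi_i\pi_{\tau_i},\qquad \int b_i\,d\mu=0,\qquad |b_i|\le4\sigma. \tag{6}
$$

The variables $b_i/\sigma$, $\bar p_i$, $\bar r_i$ and $\xi_i$ are $C$-sub-Gaussian.

*Proof.* Drop the index and write $\pi=\pi_\tau$. Then $\pi'=-\beta\xi\pi$, and $\pi$ has mean $\mathfrak r$ and variance $1/(\beta c)$. Set

$$
\chi(r)=\frac{\beta}{\pi(r)}\int_r^\infty(y-\mathfrak r)\pi(y)\,dy,\qquad b=1-c\chi .
$$

(The function $\chi/\beta$ is the classical Stein kernel of $\pi$; see [St, Sa].) Differentiating gives $(b\pi)'=-\beta\Phi\pi$. Integrating by parts gives $\int\chi\pi=\beta\int\bar r^2\pi=1/c$, so $b$ is centred.

A centred nondecreasing function $\phi$ satisfies $\int_r^\infty\phi\pi\ge0$ for all $r$. Apply this to $\xi-(1-\sigma)\bar r$ and to $(1+\sigma)\bar r-\xi$. Since $\beta\int_r^\infty\xi\pi=\pi(r)$, we get

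$$
\frac1{1+\sigma}\le\chi\le\frac1{1-\sigma}.
$$

The mean $1/c$ of $\chi$ lies in the same interval. Hence $|c-1|\le\sigma$, $|\Phi'|=|V''-c|\le2\sigma$ and $|b|\le2\sigma/(1-\sigma)\le4\sigma$.

Hoeffding's lemma now applies to $b/\sigma$, and $\bar p$ is Gaussian. The second derivative of the log-Laplace transform of $\bar r$ is the variance of some $\pi_\theta$, which is at most $2/\beta$ by the bound on $c$. Finally, $V''\le2$ gives $\pi(r-z)\ge\pi(r)e^{\beta z\xi(r)-\beta z^2}$. Integrating in $r$ yields $\int e^{\beta z\xi}\pi\le e^{\beta z^2}$. ∎

The next lemma uses a standard Gaussian linearization, as in [HKZ].

**Lemma 3.** Let $\zeta=(\zeta_j)_j$ have independent $\kappa$-sub-Gaussian coordinates under $\mu$. For every linear map $L$ from $\mathbb R^n$ to a Hilbert space,

$$
E_f\|L\zeta\|^2\le4\kappa^2\big(\|L\|^2H+\operatorname{tr}L^*L\big).
$$

*Proof.* By scaling, assume $\kappa=1$ and $\|L\|^2=\frac12$. Put $\Gamma=L^*L$, and let $X$ be a standard Gaussian vector in $\mathbb R^n$. Then

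$$
\int e^{\|L\zeta\|^2/2}d\mu
=E_X\!\int e^{\Gamma^{1/2}X\cdot\zeta}d\mu
\le E_Xe^{X\cdot\Gamma X/2}
=\det(1-\Gamma)^{-1/2}\le e^{\operatorname{tr}\Gamma}.
$$

Now apply the entropy inequality $E_fF\le H+\log\int e^Fd\mu$ to $F=\|L\zeta\|^2/2$. ∎

We need the following special case. Let $k$ range over $m\le n$ consecutive integers, let $|a_k|\le1$, and let $v_j$ be fixed vectors of norm at most $C$ in a Hilbert space. Then

$$
E_f\sum_i\Big\|\sum_ka_k\zeta_{i+k}v_{i+k}\Big\|^2\le C\kappa^2m^2\Big(H+\frac nm\Big). \tag{7}
$$

Indeed, the corresponding map has $\|L\|\le Cm$ by the triangle inequality. Also $\operatorname{tr}L^*L\le Cnm$, because each $\zeta_j$ occurs in $m$ of the inner sums.

**Proposition 4.** For $n\ge5$ and every density $f$,

$$
E_f\|W\|_{-1}\le C\sigma\big(\sqrt n+H+nI\big). \tag{8}
$$

*Proof.* Assume $H,I<\infty$. Identify $\mu$ with its Lebesgue density. For $i\ne j$, (6) gives $(\partial_j-\partial_i)(b_j\mu)=-\beta(\Phi_j-b_j\xi_i)\mu$. Integrating by parts,

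$$
\boxed{\ \beta\int\Phi_jF\,d\mu=\beta\int b_j\xi_iF\,d\mu+\int b_j\,(\partial_j-\partial_i)F\,d\mu.\ } \tag{9}
$$

This holds whenever $(1+|r|)F$ and the weak derivative $(\partial_j-\partial_i)F$ are $\mu$-integrable. It replaces $\Phi_j$ by a product of two centred variables, at the cost of a derivative in a direction controlled by the noise.

In the rest of this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\mathcal H_{-1}$. Set

$$
\lambda=\sigma\sqrt n,\qquad \Psi=\frac{W}{\sqrt{\lambda^2+\|W\|^2}},\qquad u_j=b_j\delta_j .
$$

The map $W\mapsto\Psi$ is $\lambda^{-1}$-Lipschitz, and $|\Phi_j'|\le2\sigma$. We therefore have

$$
\|\Psi\|\le1,\qquad \|\partial_j\Psi\|\le C\sigma/\lambda,\qquad \|W\|\le\lambda+\langle W,\Psi\rangle .
$$

Let $\ell=\lfloor\sqrt n\rfloor$, so that $2\ell<n$. Let $(q_k)$ be the law of the sum of two independent uniform variables on $\{1,\dots,\ell\}$. Apply (9) with $i=j+k$ and $F=f\langle\delta_j,\Psi\rangle$, which is admissible because $H,I<\infty$. Multiply by $q_k$ and sum over $j$ and $k$. This gives $\beta E_f\langle W,\Psi\rangle=\beta T_1+T_2+T_3$, where

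$$
\begin{aligned}
T_1&=E_f\sum_{j,k}q_k\,\xi_{j+k}\langle u_j,\Psi\rangle,\\
T_2&=\int\sum_{j,k}q_k\,\langle u_j,\Psi\rangle\,(\partial_j-\partial_{j+k})f\,d\mu,\\
T_3&=E_f\sum_{j,k}q_k\,\langle u_j,(\partial_j-\partial_{j+k})\Psi\rangle .
\end{aligned}
$$

Since $q$ is a convolution, $T_1$ factors into block sums. By Cauchy–Schwarz and (7),

$$
T_1=\frac1{\ell^2}E_f\sum_i\Big(\sum_{k=1}^\ell\xi_{i+k}\Big)\Big\langle\sum_{k=1}^\ell u_{i-k},\Psi\Big\rangle
\le C\sigma\Big(H+\frac n\ell\Big).
$$

For $T_2$, telescoping gives
$$\sum_kq_k(\partial_{j+k}-\partial_j)=\sum_{k=0}^{2\ell-1}a_kD_{j+k},\qquad a_k=\sum_{k'>k}q_{k'}\in[0,1].$$
By Cauchy–Schwarz and (7) again,

$$
T_2\le\int\sum_i\Big\|\sum_{k=0}^{2\ell-1}a_ku_{i-k}\Big\|\,|D_if|\,d\mu
\le C\sigma\ell\sqrt{\Big(H+\frac n\ell\Big)I}
\le C\sigma\Big(H+\frac n\ell+\ell^2I\Big).
$$

Finally, $T_3\le Cn\sigma^2/\lambda=C\sigma\sqrt n$. Since $n/\ell\le2\sqrt n$ and $\ell^2\le n$, these three bounds prove (8). ∎

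## 3. The macroscopic equation

The adjoint of the linearization of (2) is

$$
\partial_th_1=\partial_xh_2,\qquad \partial_th_2=c\,\partial_xh_1. \tag{10}
$$

We use the classical local theory of symmetrizable hyperbolic systems in one space dimension ([K]; [T, Chapter 16]), in the following form.

- A quasilinear system with smooth coefficients and data in $\mathcal H_2$ has a unique local solution in $C_t\mathcal H_2\cap C^1_t\mathcal H_1$. The solution continues as long as its $\mathcal H_2$ norm stays bounded.
- A linear system with coefficients in this class and data in $\mathcal H_2$ is uniquely solvable in this class, forward and backward in time.

These facts apply to (2) and (10), because $\frac12\le c\le\frac32$ by Lemma 2. Write $P_tg$ for the solution of (10) with initial value $g$.

**Lemma 5.** For small $\sigma$, the solution of (2) exists on $[0,T]$, and $\|\mathfrak p\|_2+\|\tau\|_2\le C$ there. Moreover, for $t\le T$,

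$$
\|P_t^{\pm1}g\|_2\le C\|g\|_2,\qquad
\|P_t^{-1}g-S_{-t}g\|_1\le C\sigma\|g\|_2. \tag{11}
$$

*Proof.* Since $|U|\le r^2/2$, the function $G$ is jointly smooth in $\theta$ and $\sigma\in(-1,1)$. By the implicit function theorem, $\boldsymbol\tau$ is jointly smooth too, and it is the identity at $\sigma=0$. Hence $\boldsymbol\tau-\mathrm{id}$ is $O(\sigma)$ in $C^3$ on bounded intervals. So, as long as $\|(\mathfrak p,\mathfrak r)\|_2\le2\|\mathfrak v\|_2+1$,

$$
\|c-1\|_2+\|\partial_tc\|_1\le C\sigma. \tag{12}
$$

For a solution $h$ of (10), the energy
$$\mathcal E=\sum_{j=0}^2\int\big(c(\partial_x^jh_1)^2+(\partial_x^jh_2)^2\big)$$
lies between $\frac12\|h\|_2^2$ and $\frac32\|h\|_2^2$. Integration by parts, justified as usual by mollification, gives

$$
\mathcal E'=\sum_{j=0}^2\int\Big(\partial_tc\,(\partial_x^jh_1)^2
+2\partial_x^jh_2\,\big[\partial_x^j(c\,\partial_xh_1)-\partial_x(c\,\partial_x^jh_1)\big]\Big).
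$$

For $j=0,1,2$, the bracket equals $-h_1\partial_xc$, $\;0$ and $\partial_x(\partial_xc\,\partial_xh_1)$, respectively. So (12) and the embedding $\mathcal H_1\subset L^\infty$ give $|\mathcal E'|\le C\sigma\mathcal E$.

The pair $h=(\mathfrak r,\mathfrak p)$ itself solves (10). Thus $\|(\mathfrak p,\mathfrak r)\|_2^2\le3e^{C\sigma T}\|\mathfrak v\|_2^2$. For small $\sigma$, the threshold $2\|\mathfrak v\|_2+1$ is therefore not reached by time $T$. This proves existence and the stated bounds on the profile. The energy estimate for general $h$ gives the first bound in (11).

For the second bound, take $h(s)=P_sP_t^{-1}g$. Then
$$\frac d{ds}S_{-s}h(s)=S_{-s}\big(0,(c-1)\partial_xh_1\big),$$
which has $\mathcal H_1$ norm at most $C\sigma\|g\|_2$. Integrate over $[0,t]$. ∎

## 4. Proof of Theorem 1

Let $f_t$ be the density of the chain at time $t$ with respect to $\mu_t$. Let $H(t)=H_n(t)$, $I(t)$ and $W_t$ be the corresponding objects from Section 2.

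### Step 1. One error term

For $g\in\mathcal H_2$, put $\varepsilon^\pm(g)=n\nabla^\pm g-\partial_xg$. Each entry of this vector is bounded by the integral of $|\partial_x^2g|$ over the adjacent lattice cell. Cauchy–Schwarz and the embedding $\mathcal H_2\subset C^1$ give

$$
|\varepsilon^\pm(g)|+|n\Delta g|\le\frac{C\|g\|_2}{\sqrt n},\qquad
\max_i|\nabla^+g_i|\le\frac{C\|g\|_2}{n},\qquad
|g|\le C\sqrt n\,\|g\|_2. \tag{13}
$$

Here we used $n\Delta g=\varepsilon^+(g)-\varepsilon^-(g)$.

Every drift term below will be bounded by a multiple of

$$
R_t=\|W_t\|_{-1}+\gamma\Big(1+\frac{|\bar p|+|\xi|}{\sqrt n}\Big).
$$

Lemma 3 with $L=\mathrm{id}$ gives $\mathbb E(|\bar p|^2+|\xi|^2)\le C(H(t)+n)$. By Proposition 4 and $\gamma\le n$,

$$
\mathbb ER_t\le C\big(\sigma\sqrt n+\gamma+H(t)+\sigma nI(t)\big). \tag{14}
$$

### Step 2. Entropy

Let $\mu_*$ be the product measure with $p_i\sim N(0,1/\beta)$ and $r_i\sim\pi_0$. In $L^2(\mu_*)$, the operator $\mathcal A$ is antisymmetric, and
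$$\int F_1\,\mathcal NF_2\,d\mu_*=-\frac12\int DF_1\cdot DF_2\,d\mu_*.$$
The density of the chain with respect to $\mu_*$ is $\rho_t=f_te^{\beta\varphi_t}$, where

$$
\varphi_t=\sum_i\Big(\mathfrak p_ip_i-\tfrac12\mathfrak p_i^2+\tau_ir_i-G(\tau_i)+G(0)\Big).
$$

The initial law has finite second moments by Lemma 3. They stay bounded on $[0,T]$, because the drift in (1) is Lipschitz. Hence $H(t)=\mathbb E\log\rho_t-\beta\,\mathbb E\varphi_t$, with the last term bounded in $t$.

We use the standard entropy dissipation inequality, whose justification is recalled in the appendix:

$$
\mathbb E\log\rho_t+\frac{n\gamma}2\int_0^t\mathbb E|D\log\rho_s|^2ds\le\mathbb E\log\rho_0. \tag{15}
$$

Note that $D\log\rho=D\log f+\beta\nabla^+\tau$. In particular, $H$ is bounded and $I$ is integrable on $[0,T]$.

Apply Itô's formula to the affine function $\varphi_t$, and use $\mathbb E\mathcal N\varphi=-\frac12\mathbb E[\nabla^+\tau\cdot D\log\rho]$. Together with (15), this gives

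$$
H(t)-H(0)\le\int_0^t\mathbb E\Big[-\frac{n\gamma}2\big(D\log f+\beta\nabla^+\tau\big)\cdot D\log f+\beta J\Big]ds,
$$

where $J=-(\partial_t+n\mathcal A)\varphi$.

By (2), $G'(\tau)=\mathfrak r$ and $c_i\bar r_i=\xi_i-\Phi_i$, we have
$$\partial_t\varphi=\partial_x\tau\cdot\bar p+\partial_x\mathfrak p\cdot(\xi-\Phi).$$
Summation by parts and the identity $\nabla^+\tau\cdot\mathfrak p+\nabla^-\mathfrak p\cdot\tau=0$ give
$$\mathcal A\varphi=-\nabla^+\tau\cdot\bar p-\nabla^-\mathfrak p\cdot\xi.$$
Therefore

$$
J=W(\partial_x\mathfrak p)+\varepsilon^+(\tau)\cdot\bar p+\varepsilon^-(\mathfrak p)\cdot\xi .
$$

By (13) and Lemma 5, $|J|\le CR$ and $n\gamma|\nabla^+\tau|^2\le C\gamma\le CR$. Young's inequality now yields

$$
H(t)+\frac{n\gamma}4\int_0^tI(s)\,ds\le H(0)+C\int_0^t\mathbb ER_s\,ds .
$$

Insert (14). Since $\gamma\ge1$, for small $\sigma_0$ the term $C\sigma n\int_0^tI$ is at most half of the dissipation term on the left. Gronwall's lemma, followed by (14) once more, gives

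$$
\sup_{t\le T}H(t)+n\gamma\int_0^TI(t)\,dt+\int_0^T\mathbb ER_t\,dt
\le C\big(H(0)+\sigma\sqrt n+\gamma\big). \tag{16}
$$

This proves (4).

### Step 3. Fluctuations

Subtracting (2) from (1) gives

$$
\begin{aligned}
d\bar p&=\big(n\nabla^+\xi+\varepsilon^+(\tau)\big)dt,\\
d\bar r&=\Big(n\nabla^-\bar p+\varepsilon^-(\mathfrak p)+\frac{n\beta\gamma}2\Delta(\xi+\tau)\Big)dt-\sqrt{n\gamma}\,\nabla^-dB .
\end{aligned}
$$

Let $g\in\mathcal H_2$ and $h(t)=P_tg$. The product rule, (10) and summation by parts give

$$
Y_t^n(P_tg)-Y_0^n(g)=\frac1{\sqrt n}\int_0^t\Lambda_s\,ds+M_t(g),
\qquad M_t(g)=\sqrt\gamma\int_0^t\nabla^+h_2\cdot dB,
$$

where

$$
\begin{aligned}
\Lambda={}&-W(\partial_xh_1)-\varepsilon^+(h_2)\cdot\bar p-\varepsilon^-(h_1)\cdot\xi\\
&+h_1\cdot\varepsilon^+(\tau)+h_2\cdot\varepsilon^-(\mathfrak p)+\frac{\beta\gamma}2\,n\Delta h_2\cdot(\xi+\tau).
\end{aligned}
$$

By (11) and (13), $|\Lambda_s|\le CR_s\|g\|_2$. The same estimates show that each of the $n$ functionals $g\mapsto(\nabla^+h_2(s))_i$ has norm at most $C/n$ in $\mathcal H_{-2}$. So $M$ is an $\mathcal H_{-2}$-valued martingale, and Doob's inequality gives
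$$\mathbb E\sup_{t\le T}\|M_t\|_{-2}^2\le C\gamma/n.$$

Put $Z=n^{-1/2}\int_0^TR_t\,dt+\sup_{t\le T}\|M_t\|_{-2}$. Almost surely, for all $t\le T$ and $g\in\mathcal H_2$,

$$
|Y_t^n(P_tg)-Y_0^n(g)|\le CZ\|g\|_2 .
$$

Replace $g$ by $P_t^{-1}g$ and use (11). We obtain

$$
\sup_{t\le T}\|Y_t^n-S_tY_0^n\|_{-2}\le C\big(Z+\sigma\|Y_0^n\|_{-1}\big).
$$

By (16) and $\gamma\ge1$,

$$
\mathbb EZ\le C\Big(\sigma+\frac{\gamma+H(0)}{\sqrt n}\Big).
$$

The map $Lz=n^{-1/2}\sum_jz_j\delta_j$ into $\mathcal H_{-1}$ satisfies $\|L\|^2\le\operatorname{tr}L^*L\le C$. Lemma 3, applied to $\bar p$ and to $\bar r$, therefore gives $\mathbb E\|Y_0^n\|_{-1}^2\le C(1+H(0))$. This proves (5).

Under the hypotheses of the last assertion, the right side of (5) tends to zero. So $Y^n-(S_tY_0^n)_{t\le T}$ tends to zero in probability in $C([0,T];\mathcal H_{-k})$ for $k\ge2$. The map $y\mapsto(S_ty)_{t\le T}$ is an isometry from $\mathcal H_{-k}$ into this space. The continuous mapping theorem and Slutsky's lemma give the convergence in law. ∎

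## Appendix: the dissipation inequality (15)

Inequality (15) is the usual starting point of the entropy method [GPV]. We recall why it holds for any initial law of finite entropy, although the noise is degenerate. Here $n$ is fixed.

The adjoint of the generator in $L^2(\mu_*)$ is $n(-\mathcal A+\gamma\mathcal N)$. So $\rho_t(\eta)$ is the expectation of $\rho_0$ at time $t$ along the diffusion with this generator started at $\eta$. That diffusion has Lipschitz drift and additive noise, so its paths are Lipschitz in $\eta$ by Gronwall's lemma.

Suppose first that $\rho_0$ is Lipschitz and bounded away from $0$ and $\infty$. Then so is $\rho_t$, uniformly on $[0,T]$. The equation $\partial_t\rho=n(-\mathcal A+\gamma\mathcal N)\rho$ thus holds in the dual of the weighted Sobolev space $H^1(\mu_*)$, and it can be tested against $\log\rho$. The Hamiltonian part contributes a multiple of $\int\mathcal A(\rho\log\rho-\rho)\,d\mu_*=0$. The noise contributes $-\frac{n\gamma}2\int|D\rho|^2/\rho\,d\mu_*$. This is (15) with equality.

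For general $\rho_0$, truncation and mollification give such densities converging to $\rho_0$ in $L^1(\mu_*)$, with converging entropies. The densities at each later time converge in $L^1(\mu_*)$, because the semigroup is a contraction. Entropy and Fisher information are lower semicontinuous under this convergence, so Fatou's lemma gives (15).
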